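\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\End}{\mathcal End}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\tM}{\widetilde M}
\newcommand{\fA}{f_{\mathrm{App}}}
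\numberwithin{equation}{section}

\title[Apparent singularities and the whole moduli space]{Apparent singularities and the whole moduli space of irregular connections on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Komyo, Loray, Saito and Szab\'o proved that apparent singularities give a symplectic birational map from the moduli space of rank two irregular connections to a symmetric product of a twisted cotangent bundle. We determine this map on the whole moduli space, in any rank and genus, allowing ramified poles. We define by matrix equations a smooth symplectic variety $\cH$ in which apparent singularities may run into each other and into the poles. For generic spectral data, the moduli space minus a locus of codimension two is symplectically isomorphic to the complement of a determinantal divisor in $\cH$. The remaining locus is accounted for by a Mukai flop: its blow-up is an explicit open subset of an explicit blow-up of $\cH$.
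\end{abstract}

\maketitle

\section{Introduction}

In this paper, we use apparent singularities to describe the whole moduli space of meromorphic connections on a compact Riemann surface, and not only a generic part of it. The model is Okamoto's space of initial conditions for the sixth Painlev\'e equation. There a connection has one apparent singularity $q$, with a dual parameter $p$. The moduli space is obtained from the $(q,p)$-surface by blowing up points over the poles and removing the strict transforms of the fibres (see \cite{IIS}). We ask for the corresponding construction when there are $N$ apparent singularities.

In rank two, the generic answer is due to Komyo--Loray--Saito--Szab\'o \cite[Theorem 1]{KLSS}. They consider connections $(E,\nabla)$ with generic unramified poles such that
\begin{itemize}
\item[(a)] $\dim H^0(E)=1$,
\item[(b)] the apparent singularities $q_1,\dots,q_N$ are distinct, and
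\item[(c)] no $q_j$ is a pole.
\end{itemize}
On this open set, they show that $\fA=\{(q_j,p_j)\}_j$ is a symplectic birational map to the $N$-th symmetric product of a twisted cotangent bundle. For related generic statements in higher rank, see \cite{Hur}, \cite{GNR} for Higgs bundles, \cite{DM} for Fuchsian systems, and \cite{DDX} for holomorphic connections. Our purpose is to remove (a), (b) and (c), and to find the exact image.

There are several results in this direction. Komyo--Saito \cite{KS} studied collisions and jumps of the bundle for logarithmic rank two connections on $\PP^1$, with a global description for five poles. Ivanics \cite{Iva} made computations in rank three on $\PP^1$. As reported in \cite[Section 2.6]{KLSS}, he found in a special case further connections by blowing up along a subvariety of the hypersurface where the coordinates degenerate, and conjectured that this is a general phenomenon. The closest work to ours is by Choi--Xu \cite{CX}. For connections \emph{without poles} in genus at least two, they allow arbitrary collisions and construct a Lagrangian correspondence with the Calogero--Moser spaces of Ben-Zvi--Nevins \cite{BN}. Rains \cite{Rai} treats connections as sheaves on noncommutative surfaces and constructs Hilbert schemes of such surfaces. On K3 surfaces, birational maps of the kind studied here are described by the elementary transformations of Mukai \cite{Muk} and Markman \cite{Mar}, and this picture has guided us.

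What we add is the treatment of collisions with poles of any order, the exact domain and image of $\fA$, and the description of the rest of the moduli space.

\subsection{Our setting}
Let $C$ be a compact Riemann surface of genus $g$ with canonical bundle $K$, and let $D$ be an effective divisor of degree $n$. We set $\Omega=K(D)$ and assume that $d:=\deg\Omega>0$. We fix $r\ge2$ and $\lambda\in\C$, and we set
\[
N=r(g-1)+1+\tfrac12r(r-1)d=r^2(g-1)+1+\tfrac12r(r-1)n .
\]
By a connection we mean a rank $r$ bundle $E$ with a $\C$-linear map $\nabla\colon E\to E\otimes\Omega$ such that $\nabla(fe)=f\nabla e+\lambda e\otimes df$. So $\lambda=1$ gives the usual notion and $\lambda=0$ gives Higgs bundles.

The polar part $\nabla|_D$ is $\cO_D$-linear. Our spectral datum is a polynomial
\[
P=y^r+P_1y^{r-1}+\dots+P_r,\qquad P_k\in H^0(\Omega^k|_D),
\]
and $\nabla$ is \emph{of type $P$} if $\det(y-\nabla|_D)=P$. Near a pole, let $z$ be a coordinate and let $dz/\delta(z)$ generate $\Omega$. We always assume:
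\begin{itemize}
\item[(S)] the surface $\delta(z)w=P(z,y)$ is smooth.
\end{itemize}
At a simple pole, this says that $P$ has distinct roots. At a multiple pole, it says that the curve $P(z,y)=0$ is smooth over the pole. So (S) covers the poles of \cite{KLSS}, resonant ones, and generic ramified ones.

We consider bundles of degree $r(g-1)+1$, that is, with $\chi(E)=1$, and we impose the Fuchs relation
\begin{equation}\label{fuchs}
\res_D P_1=\lambda\deg E .
\end{equation}
For the second main theorem we also assume, as in \cite{KLSS}:
\begin{itemize}
\item[(I)] every connection of type $P$ is irreducible.
\end{itemize}
For unramified poles, (I) holds if no sum of residue exponents, with $r'$ of them chosen at each pole and $0<r'<r$, lies in $\lambda\mathbb Z$.

\subsection{Collisions of apparent singularities}
The target of our map is a variety $\cH$ over $\Sym^NC$ with the following local description. Consider $N\times N$ matrices $Z,Y$, a row vector $u$ and a column vector $v$ such that
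\begin{equation}\label{CM}
[Y,Z]+vu=\lambda\,\delta(Z),\qquad
\text{the rows $uZ^aY^i$ $(a\ge0,\ 0\le i<r)$ span}.
\end{equation}
The eigenvalues of $Z$ will be the apparent singularities. Adjoin to the functions on this space the entries of
\begin{equation}\label{W}
W=\delta(Z)^{-1}P(Z,Y),\qquad P(Z,Y)=Y^r+\textstyle\sum_kP_k(Z)Y^{r-k},
\end{equation}
and divide by $\mathrm{GL}_N$. For matrices of size one, we get a surface $S$, given locally by $\delta w=P$. Over reduced divisors, $\cH$ agrees with $\Sym^NS$. For $\lambda=0$ it is an open subset of $\Hilb^N(S)$.

To recover a connection from a point of $\cH$, one has to solve a system
\begin{equation}\label{system}
\alpha t=c
\end{equation}
of $N$ linear equations in $N$ unknowns (Section \ref{sec:system}). Let $\Theta\subset\cH$ be defined by $\det\alpha$, and let $\Gamma\subset\Theta$ be defined by the maximal minors of $(\alpha\,|\,c)$.

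Let $M^{\mathrm{cyc}}$ be the moduli space of connections of type $P$ such that $\chi(E)=1$, $H^0(E)=\C s$, and $s\wedge\nabla s\wedge\dots\wedge\nabla^{r-1}s$ is not identically zero. Our first result removes (b) and (c).

\begin{thmA}[Theorem \ref{thm:first} below]\label{A}
The variety $\cH$ is smooth and irreducible, $\Theta\ne\cH$, and $\sum_jdp_j\wedge dq_j$ extends to a symplectic form on $\cH$. The map $\fA$ extends to a symplectic isomorphism
\[
M^{\mathrm{cyc}}\xrightarrow{\ \sim\ }\cH\setminus\Theta .
\]
\end{thmA}

\subsection{The whole moduli space}
Assume (I), and let $M$ be the moduli space of all connections of type $P$ with $\chi(E)=1$. Let $J_k\subset M$ be the determinantal subscheme where $\dim H^1(E)\ge k$, and set $J=J_1$. Then $M^{\mathrm{cyc}}=M\setminus J$. On $\Bl_\Gamma\cH$, let $\Theta'$ be the pull-back of $\Theta$ minus the exceptional Cartier divisor. Our second result removes (a).

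\begin{thmA}[Theorems \ref{thm:second} and \ref{thm:centre} below]\label{B}
Assume {\rm(I)}.
\begin{enumerate}
\item The locus $J_k$ has codimension at least $2k$. In particular, $M$ and $\cH\setminus\Theta$ are symplectically isomorphic in codimension one.
\item The blow-up $\Bl_JM$ is smooth, and $\fA$ extends to an isomorphism
\[
\Bl_JM\xrightarrow{\ \sim\ }\Bl_\Gamma\cH\setminus\Theta' .
\]
Through a point with $\dim H^1(E)=k$, the fibre over $M$ is $\PP^k$ and the fibre over $\cH$ is $\A^k$.
\item The indeterminacy locus of $\fA\colon M\dashrightarrow\cH$ is exactly $J$. It is empty if and only if $N\le1$.
\item If $N\ge2$, then $J$ is irreducible of codimension two, and $J\setminus J_2$ is a bundle of affine planes. The map $\fA$ replaces each plane by the set of lines in it.
\end{enumerate}
\end{thmA}

Statement (4) is an affine form of Mukai's flop of a family of projective planes. Statement (2) shows that the blow-up phenomenon found by Ivanics is general, with one amendment: the exceptional divisor must then be contracted in another direction. We do not treat spectral data violating (S), or connections with fixed determinant.

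\subsection{The organization of this paper}
In Section \ref{sec:app}, we attach a finite amount of local data to a cyclic vector and construct $\cH$. In Section \ref{sec:sympl}, we derive \eqref{system}, compare the symplectic forms, and prove Theorem \ref{A}. In Section \ref{sec:jump}, we study the locus $J$ and prove Theorem \ref{B}. Section \ref{sec:ex} contains examples.

\section{Apparent singularities with multiplicities}\label{sec:app}

We fix a line bundle $L$ and an integer $\ell\ge0$, and set $\Lambda=L\otimes\Omega^{1-r}$. The main case is $(L,\ell)=(\cO_C,N)$, but we will also need $(K^{-1},N-2)$. Constructions are made in families over a base, which we usually omit. In a family, sheaves are flat, differential operators are linear over the base, and cyclicity is imposed on each fibre.

For $D=0$, the objects of Definition \ref{def:datum} are essentially the Koszul data of \cite{BN}, and their relation with truncated connections is due to Choi--Xu \cite[Theorem 1.2]{CX}. We give direct proofs which allow poles.

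\subsection{Cyclic triples and apparent data}
A \emph{cyclic triple} on an open subset of $C$ is a connection $(E,\nabla)$ with a map $s\colon L\to E$ such that, in local trivializations of $L$ and $\Omega$, the sections $s,\nabla s,\dots,\nabla^{r-1}s$ are generically independent. Let $F_k\subset E$ be generated by the first $k$ of them. We do \emph{not} saturate $F_k$. We have $F_k/F_{k-1}=L\otimes\Omega^{1-k}$, and $\nabla F_k\subset F_{k+1}\otimes\Omega$ for $k<r$.

\begin{definition}\label{def:datum}
An \emph{apparent datum} $x$ of length $\ell$ is an exact sequence of coherent sheaves $0\to\Lambda\to G\to V\to0$, with $V$ torsion of length $\ell$, together with a map $\partial\colon G\to V\otimes\Omega$ such that
\[
\partial(fe)=f\,\partial e+\lambda\,\bar e\otimes df .
\]
Here $\bar e$ is the image of $e$ in $V$. The divisor $B$ of $V$ is the \emph{apparent divisor}.
\end{definition}

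A cyclic triple gives the datum $G=E/F_{r-1}$, $V=E/F_r$, with $\partial$ induced by $\nabla$. Then $B$ is the divisor of the Wronskian of $s$. The $F_k$ and the datum do not change if we add $s\otimes\eta$ to $\nabla$, where $\eta\in\Hom(E,L\otimes\Omega)$.

Conversely, we prolong a datum as follows. Put $G_0=V$, $G_1=G$, $\partial_1=\partial$, and
\[
G_{k+1}=\{(e,e')\in G_k\oplus(G_k\otimes\Omega)\mid \partial_ke=\bar e'\text{ in }G_{k-1}\otimes\Omega\},
\]
with $f\cdot(e,e')=(fe,fe'+\lambda e\otimes df)$. The first projection $G_{k+1}\to G_k$ is surjective with kernel $\Lambda\otimes\Omega^k$. The second projection is $\partial_{k+1}$. Hence the $G_k$ are coherent, flat, and compatible with base change. For $k=r$ we obtain
\[
E_x:=G_r,\qquad s\colon L\hookrightarrow E_x,\qquad \partial_r\colon E_x\to(E_x/L)\otimes\Omega .
\]
We call $x$ \emph{admissible} if $E_x$ is locally free. A \emph{lift} of $x$ over an open set is a connection on $E_x$ inducing $\partial_r$. Lifts exist locally, since we may prescribe $\nabla$ on a frame. They form a torsor $\cL_x$ under $\Hom(E_x,L\otimes\Omega)$.

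\begin{lem}\label{lem:lift}
Cyclic triples on an open set are equivalent to pairs of an admissible datum and a lift on that set. Admissible data have no nontrivial automorphisms.
\end{lem}

\begin{proof}
The operator $\partial_{k+1}$ induces $\partial_k$, and maps $\ker(G_{k+1}\to G_k)$ identically onto $\ker(G_k\to G_{k-1})\otimes\Omega$. So for a lift, induction on $k$ gives $F_k=\ker(G_r\to G_{r-k})$. Thus $(E_x,\nabla,s)$ is cyclic with datum $x$.

Conversely, take a cyclic triple, and suppose that $G_k=E/F_{r-k}$ with $\partial_k$ induced by $\nabla$, where $1\le k<r$. The map $e\mapsto(e,\nabla e)$ from $E/F_{r-k-1}$ to $G_{k+1}$ is $\cO$-linear. It is the identity on the quotient $G_k$ and on the kernel $\Lambda\otimes\Omega^k$, so it is an isomorphism. Hence $E=E_x$, and $\nabla$ is a lift.

An automorphism of $x$ is the identity away from $B$. So it is the identity on the locally free sheaf $E_x$, and on its quotient $G$.
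\end{proof}

\subsection{Description by matrices}
Fix $B_0\in\Sym^\ell C$. Choose a rational function $z$ which is \'etale at the points of $B_0+D$ and separates them. Near these points, trivialize $L$, and trivialize $\Omega$ by $dz/\delta(z)$, where $\delta$ is the monic polynomial of $z(D)$. If $B_0$ does not meet $D$, we may instead work near $B_0$ only, with $\delta=1$. For $B$ near $B_0$, the function $z$ embeds $B$ in $\A^1$. Let $b$ be the monic polynomial of the image. The map $B\mapsto b$ is \'etale.

\begin{prop}\label{prop:matrix}
Admissible data have a fine moduli scheme $\cC_\ell$, separated and of finite type over $\Sym^\ell C$. Near $B_0$, it parametrizes divisors $B$ together with a conjugacy class of solutions of \eqref{CM} of size $\ell$ such that $\det(z-Z)=b$.
\end{prop}

\begin{proof}
Let $R_0$ be the ring of the base. Let $R$ be the ring of an affine neighbourhood of $B$ on which $b(z)$ is an equation of $B$. Then $R/b^jR=R_0[z]/(b^j)$ for all $j$. So $V$ is a projective $R_0$-module with an endomorphism $Z$ of characteristic polynomial $b$.

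Extensions of $V$ by $R$ correspond to $R$-linear maps $V\to R[1/b]/R$. By taking residues, each such map is $\xi\mapsto u(z-Z)^{-1}\xi$ for a unique $u\in V^\vee$. Explicitly,
\[
G=\{(f,\xi)\in R[1/b]\oplus V\mid f-u(z-Z)^{-1}\xi\in R\}.
\]
Put $\hat\xi=(u(z-Z)^{-1}\xi,\xi)$. Then $G=R\oplus\hat V$ over $R_0$, and $z\hat\xi=\widehat{Z\xi}+u\xi$.

The map $\partial$ is $R$-linear on $R$, so it is determined by $v=\partial1$ and $Y\xi=\partial\hat\xi$. The Leibniz rule for $f=z$ reads $YZ+vu=ZY+\lambda\delta(Z)$. It implies the rule for all $f$, because $R=R_0[z]+b^2R$ and both sides vanish for $f\in b^2R$.

Admissibility can be tested on fibres. The kernel of $G_k\to V$ is locally free, so the torsion of $G_k$ maps isomorphically onto a subspace $T_k\subset V$. We have $T_1=\bigcap_a\ker uZ^a$. A pair $(e,e')$ is torsion if and only if both $e$ and $e'$ are, so $T_{k+1}=T_k\cap Y^{-1}T_k$. Hence $T_r=0$ is the spanning condition in \eqref{CM}.

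This condition implies the usual stability of framed quiver representations. So the quotient by $\mathrm{GL}_\ell$ is a quasi-projective scheme, and the quotient map is a principal bundle. These local quotients represent open subfunctors of one functor, and therefore glue.
\end{proof}

Suppose that $B=q_1+\dots+q_\ell$ is reduced, so that $Z=\operatorname{diag}(q_j)$. If $u_j=0$, then the $j$-th basis vector is an eigenvector of $Y$ and $Z$ killed by $u$, contradicting \eqref{CM}. So $G=\Lambda(B)$, and we may normalize $u=(1,\dots,1)$. Then
\begin{equation}\label{diag}
v_j=\lambda\delta(q_j),\qquad Y_{jk}=\frac{\lambda\delta(q_j)}{q_j-q_k}\quad(j\ne k),
\end{equation}
and the entries $y_j=Y_{jj}$ are free. For $q_j\notin D$ we set $p_j=y_j/\delta(q_j)$. Thus $p_j\,dz$ is the value at $q_j$ of $\partial$ in the frame $(z-q_j)^{-1}$ of $\Lambda(B)$. For $r=2$, $\lambda=1$ and $L=\cO_C$, this is the accessory parameter of \cite{KLSS}, and $\cC_1$ is their twisted cotangent bundle.

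\subsection{The polar parts}
By (S), every matrix $A$ over $\cO_D$ with characteristic polynomial $P$ has a cyclic vector. Otherwise, at a pole $z=0$, some $A(0)-y_0$ would have corank at least two, and $P$ would lie in $(z,y-y_0)^2$. By Nakayama's lemma, the same holds in families over a local base. So these matrices form a single smooth orbit, that of the companion matrix of $P$.

\begin{definition}
Let $\cH_\ell$ be the moduli scheme of pairs $(x,a)$, where $x\in\cC_\ell$ and $a$ is a section of $\cL_x|_D$ whose polar part has characteristic polynomial $P$. For $(L,\ell)=(\cO_C,N)$ we write $\cH$.
\end{definition}

Thus $a$ is a lift of type $P$ near $D$, given up to adding $s\otimes\eta$ with $\eta$ in
\[
\cN:=\Hom(E_x,L\otimes K).
\]
The scheme $\cH_\ell$ is closed in an affine bundle over $\cC_\ell$. We set $\Delta=\det\delta(Z)$. It vanishes where $B$ meets $D$.

\begin{lem}\label{lem:polar}
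Let $T\to\cC_\ell$ be a morphism such that $\Delta$ is not a zero divisor on $T$. It has at most one lifting to $\cH_\ell$. A lifting exists if and only if the matrix $W$ of \eqref{W} is regular on $T$.
\end{lem}

\begin{proof}
We work locally on $T$. Put $O=\cO_{D\times T}$ and $\bar E=E_x|_{D\times T}$. Choose any lift near $D$, with polar part $A$ and characteristic polynomial $Q$. Put $R'=O[y]/(Q)$. By Cayley--Hamilton, $\bar E$ is an $R'$-module. The map $R'\to\bar E$, $f\mapsto f(A)s$, is the restriction of $F_r\to E_x$. It becomes bijective after inverting $\Delta$. So we may regard
\[
R'\subset\bar E\subset R'[1/\Delta],\qquad \bar E/R'=V/\delta(Z)V .
\]
The class $v$ of $\nabla^rs$ vanishes in this quotient. Hence $y$ acts on the quotient through $Y$, and $W$ is regular if and only if $P\bar E\subset R'$.

Every section of $\cL_x|_{D\times T}$ is obtained by adding a unique $\eta\in\bar E^\vee$. We have
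\begin{equation}\label{adj}
\det(y-A-s\otimes\eta)=Q-h_\eta,\qquad h_\eta=\eta\operatorname{adj}(y-A)\,s .
\end{equation}
The pairing $\langle f,f'\rangle=\sum\res ff'\,dy/Q$ on $R'$ is perfect, and $\langle h_\eta,f\rangle=\eta(f(A)s)$. So the equation $h_\eta=Q-P$ has the unique solution $\eta=-\langle P,\cdot\,\rangle$ over $O[1/\Delta]$. This solution is regular if and only if $\langle P,\bar E\rangle\subset O$. Since $\bar E$ is an $R'$-module, this means $\langle P\bar E,R'\rangle\subset O$, that is, $P\bar E\subset R'$.
\end{proof}

We will use the following known facts. For $\delta=1$, the quotient of \eqref{CM} is open in Wilson's Calogero--Moser space if $\lambda\neq0$, and this space is irreducible \cite{Wil}. If $\lambda=0$, then $v=0$ and the quotient is open in $\Hilb^\ell(\A^2)$. The Hilbert scheme of a smooth irreducible surface is smooth and irreducible. For the last two facts, see \cite[Chapters 1 and 2]{Nak}.

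\begin{prop}\label{prop:H}
The scheme $\cH_\ell$ is smooth and irreducible of dimension $2\ell$. Locally over $\cC_\ell$, it is the spectrum of the subalgebra of $\cO_{\cC_\ell}[1/\Delta]$ generated by the entries of $W$.
\end{prop}

\begin{proof}
Take a point $(x,a)$ over an Artinian local ring. Choose an affine neighbourhood $U$ of $B+D$ on which $E_x$, $L$ and $\Omega$ are free, and a lift on $U$ restricting to $a$. The resulting triple is a vector $s$ and a matrix $A$, with $A|_D$ in a smooth orbit. So it extends over any Artinian thickening of the base. The extended triple is cyclic, and by Lemma \ref{lem:lift} it defines an extension of $(x,a)$. This proves smoothness.

Next take a closed point and $(U,s,A)$ as above. Choose $s'$ which is a cyclic vector for $A$ at each pole, and consider $s+\epsilon s'$ over $\C[[\epsilon]]$. The part of its Wronskian divisor which specializes to $B$ is finite over $\C[[\epsilon]]$. The datum along this part defines an arc in $\cH_\ell$. At a pole the Wronskian equals $\det(s,As,\dots,A^{r-1}s)$, so $\Delta\ne0$ at the generic point of the arc. Hence $\Delta$ is not a zero divisor on $\cH_\ell$.

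By Lemma \ref{lem:polar}, $\cH_\ell$ and the spectrum in the statement have the same points with values in schemes on which $\Delta$ is not a zero divisor. Both are such schemes, so they are isomorphic.

Finally, $\cH_\ell=\cC_\ell$ where $\Delta\ne0$, and there we may take $\delta=1$. By the facts recalled above, the locus where $B$ is reduced and disjoint from $D$ is dense. By \eqref{diag}, this locus is open in $\Sym^\ell\cC_1$. So it is irreducible of dimension $2\ell$.
\end{proof}

\begin{remark}
The surface $S=\cH_1$ is given locally by $\delta w=P$. Pairs $(x,a)$ decompose according to the support of $B$, so $\cH_\ell$ agrees with $\Sym^\ell S$ over all reduced divisors.

Let $\lambda=0$. Then $V^\vee$ is the ring of a subscheme $\Xi$ of the total space of $\Omega$, and $W$ is regular if and only if $P\in\delta\cO_\Xi$. By the same universal property, $\cH_\ell$ is the open subset of $\Hilb^\ell(S)$ where $1,y,\dots,y^{r-1}$ generate $\cO_\Xi$ over $\cO_C$.

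For $\lambda\ne0$, the undeformed Hilbert scheme cannot replace $\cH_\ell$. Indeed, for $\delta=1$ the function
\[
\tr Y^2=\sum_jp_j^2-2\lambda^2\sum_{j<k}(q_j-q_k)^{-2}
\]
is regular on $\cH_\ell$. So the $p_j$ are unbounded when two apparent singularities meet away from $D$.
\end{remark}

\section{Symplectic structure and canonical coordinates}\label{sec:sympl}

The definition of $\cH_\ell$ involves only a neighbourhood of $B+D$. In this section, we first determine which of its points come from global connections. Then we compare the symplectic forms.

\subsection{The linear system}\label{sec:system}
We keep $(L,\ell)$ general, and assume \eqref{fuchs} for
\[
\deg E_x=r\deg L-\tfrac12r(r-1)d+\ell .
\]
Let $\tM_\ell$ be the moduli functor of cyclic triples of type $P$ on $C$ with $\deg B=\ell$. Lemma \ref{lem:lift} gives a map $\rho\colon\tM_\ell\to\cH_\ell$.

\begin{prop}\label{prop:system}
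There are an affine bundle of rank $N$ on $\cH_\ell$ and an affine map from it to a vector bundle of rank $\ell$, whose zero scheme represents $\tM_\ell$. At each point, the linear part $\alpha$ of this map has kernel $H^0(\cN)$.
\end{prop}

\begin{proof}
The lifts of $x$ restricting to $a$ form an $\cN$-torsor $\cL_{x,a}$. By Lemma \ref{lem:lift}, $\tM_\ell$ is the functor of its global sections. We have an exact sequence
\[
0\to\cN\to\cN_0\to\cQ\to0,\qquad\cN_0=\Hom(F_r,L\otimes K),
\]
where $\cQ$ is flat over $\cH_\ell$ of length $\ell$. Let $\cL_0$ be the $\cN_0$-torsor induced by $\cL_{x,a}$. It has a canonical affine map to $\cQ$, and $\cL_{x,a}$ is the preimage of zero, also after any base change.

The map $\cN_0\to K$, $\eta\mapsto\eta(s)$, is surjective. Its kernel is filtered by the bundles $K\otimes\Omega^k$, $1\le k<r$, which have no $H^1$. So $H^1(\cN_0)\cong H^1(K)$, and
\[
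\dim H^0(\cN_0)=\sum_{k=0}^{r-1}\dim H^0(K\otimes\Omega^k)=N .
\]
These spaces form vector bundles on $\cH_\ell$, compatibly with base change.

By taking traces, the image of the class of $\cL_0$ in $H^1(K)$ is the obstruction to a connection on $\det E_x$ with polar part $-P_1$. By \eqref{fuchs}, it vanishes at each point of the reduced scheme $\cH_\ell$. Hence the global sections of $\cL_0$ form an affine bundle of rank $N$. The required map is $H^0(\cL_0)\to H^0(\cQ)$.
\end{proof}

In local trivializations, this map is $t\mapsto\alpha t-c$. For $\ell=N$ this is the system \eqref{system}. The ideals of $\Theta$ and $\Gamma$ do not depend on the trivializations.

\begin{lem}\label{lem:generic}
If $\ell\le N$, then $\alpha$ is surjective at a general point of $\cH_\ell$.
\end{lem}

\begin{proof}
It suffices to find a datum with $B$ reduced and disjoint from $D$ such that $\dim H^0(\cN)\le N-\ell$.

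Let $\lambda=0$. For $\eta\in H^0(\cN)$ and a local lift $\nabla$, put
\[
h_\eta=\det(y-\nabla)-\det(y-\nabla-s\otimes\eta).
\]
By \eqref{adj}, the characteristic polynomial is an affine function of the lift. So $h_\eta$ is linear in $\eta$ and independent of $\nabla$. Since $s$ is cyclic, we get an injection of $H^0(\cN)$ into the $N$-dimensional space $\bigoplus_{k<r}H^0(K\otimes\Omega^k)y^{r-1-k}$. Every lift acts by $y_j$ on the quotient $V|_{q_j}$ of $E_x|_{q_j}$, so $h_\eta(q_j,y_j)=0$. General points of the irreducible total space of $\Omega$ impose $\ell$ independent conditions. This gives the bound.

Now keep $q_j,y_j$ fixed in \eqref{diag} and let $\lambda$ vary. By semicontinuity, the bound holds for some $\lambda_0\ne0$. Multiplying all local lifts by a nonzero constant rescales $\lambda_0$ and does not change $E_x$ or $B$. So the bound is attained for every $\lambda$.
\end{proof}

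\subsection{Symplectic structures}\label{sec:forms}
From now on $(L,\ell)=(\cO_C,N)$, unless we say otherwise, and $\tM=\tM_N$.

Let $(E,\nabla)$ be of type $P$, with polar part $A$. Let $\mathcal G\subset\End(E)\otimes\Omega$ consist of the sections whose polar part is a commutator with $A$. Let $\mathcal Z\subset\End(E)$ consist of the sections which commute with $A$ on $D$. First order deformations of type $P$ are classified by $\bH^1$ of the complex
\[
\cF=[\End(E)\xrightarrow{\nabla}\mathcal G].
\]
The subcomplex $\cF'=[\mathcal Z\to\End(E)\otimes K]$ is quasi-isomorphic to $\cF$. The centralizer of $A$ is the orthogonal complement of the commutators with $A$. So the trace makes each term of $\cF'$ Serre dual to the opposite term of $\cF$. By Serre duality and the five lemma, the pairings
\[
\bH^i(\cF')\times\bH^{2-i}(\cF)\to\bH^2(\cO_C\xrightarrow{\lambda d}K)=\C
\]
are perfect. For $i=1$ we get the natural form $\omega$. For unramified poles, the complex used in \cite{IS} and \cite{KLSS} lies between $\cF'$ and $\cF$, so $\omega$ is their form.

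We fix the sign as in \cite{KLSS}. Cover $C$ by small discs around finitely many points outside $D$ and the complement of these points. A cocycle is $(\phi,\psi_0,\psi_1)$, with $\psi_0$ defined on the complement, $\psi_1$ on the discs, and $\psi_1-\psi_0=\nabla\phi$. For two cocycles of $\cF'$,
\begin{equation}\label{omega}
\omega=\sum\res\tr(\psi_0\phi'-\phi\psi_1').
\end{equation}

\begin{lem}\label{lem:form}
The tangent bundle of $\cH$ has a regular nondegenerate bilinear form whose pull-back to $\tM$ is the pull-back of $\omega$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lift}, a point of $\cH$ is a pair $(E,s)$ with local connections of type $P$ for which $s$ is cyclic, given up to $s\otimes\cN$. So the tangent space is $\bH^1$ of the complex $\cK$ which, for a local lift $\nabla$, is
\[
\End(E)\oplus\cN\xrightarrow{\ d_\cK\ }\mathcal G\oplus E,\qquad
(\phi,\eta)\mapsto(\nabla\phi+s\otimes\eta,\,-\phi s).
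\]
The complexes for $\nabla$ and $\nabla+s\otimes\eta_0$ are glued by
\[
(\phi,\eta)\mapsto(\phi,\eta-\eta_0\phi),\qquad
(\psi,\sigma)\mapsto(\psi+\sigma\otimes\eta_0,\sigma).
\]
Replacing $\cF$ by $\cF'$ gives a quasi-isomorphic subcomplex $\cK'$.

The pairing $\langle(\phi,\eta),(\psi,\sigma)\rangle=\tr(\phi\psi)+\eta(\sigma)$ is invariant under the gluing. It makes each term of $\cK'$ Serre dual to the opposite term of $\cK$. Moreover,
\[
\langle(\phi,\eta),d_\cK(\phi',\eta')\rangle+\langle(\phi',\eta'),d_\cK(\phi,\eta)\rangle=\lambda\,d\tr(\phi\phi').
\]
As above, we get a perfect pairing $\bH^1(\cK')\times\bH^1(\cK)\to\C$. The construction works in families, because the polar part stays in one orbit.

A deformation of a global triple is represented by a cocycle whose $\cN$-component is zero. On such cocycles only the trace terms contribute, and they give $\omega$.
\end{proof}

\subsection{Canonical coordinates}
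The residue computation in the next proof is that of \cite[Section 3]{KLSS}, carried out in rank $r$.

\begin{thm}\label{thm:first}
We have $\Theta\ne\cH$, and $\rho$ induces an isomorphism $\fA\colon M^{\mathrm{cyc}}\to\cH\setminus\Theta$. The form $\sum_jdp_j\wedge dq_j$ extends to a symplectic form on $\cH$, and its pull-back by $\fA$ is $\omega$.
\end{thm}

\begin{proof}
The first claim is Lemma \ref{lem:generic}. Since $\ker\alpha=H^0(\cN)=H^1(E)^\vee$, the open set $\rho^{-1}(\cH\setminus\Theta)$ consists of the cyclic triples with $H^0(E)=\C s$. So it is $M^{\mathrm{cyc}}$. Over $\cH\setminus\Theta$, the system \eqref{system} has a unique solution. This gives the isomorphism.

Now we compute $\omega$ where $B$ is reduced and disjoint from $D$. We apply \eqref{omega} to discs around the $q_j$. Outside $B$, applying operators to $s$ identifies $E$ with the fixed sheaf of differential operators of order less than $r$ generated by $\Omega^{-1}$. Under this identification, $\nabla|_{F_{r-1}}$ is fixed, and the polar part is the companion matrix of $P$. So the variation $\psi_0$ of $\nabla$ kills $F_{r-1}$ and has no pole on $D$.

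Near $q=q_j$, take $\delta=1$. Since $G=\Lambda(B)$, the bundle $E$ has a frame
\[
e_k=\nabla^{k-1}s\quad(k<r),\qquad e_r=\frac{\nabla^{r-1}s+\sum_{k<r}\zeta_ke_k}{z-q},\qquad\zeta_k\in\C .
\]
The connection matrix $A(z)\,dz$ in this frame is holomorphic. The last row of $A$ is $(0,\dots,0,z-q,h(z))$ for some $h$ with $h(q)=p:=p_j$, and $\tr A=h-\zeta_{r-1}$.

For a tangent vector $\tau$, we have $\psi_1=\tau(A)\,dz$. The variation $\phi$ of the frame kills $e_1,\dots,e_{r-1}$, and
\[
\phi e_r=\frac{\tau(q)e_r+\sum_k\tau(\zeta_k)e_k}{z-q}.
\]
Taking the trace of $\psi_1-\psi_0=\nabla\phi$, we get
\[
\tr\psi_0=\Bigl(\tau(h)-\tau(\zeta_{r-1})+\frac{\lambda\tau(q)}{(z-q)^2}\Bigr)dz .
\]
Let $\tau'$ be a second tangent vector. Both $\psi_0$ and $\phi'$ kill $F_{r-1}$, so $\tr(\psi_0\phi')=\tr\psi_0\tr\phi'$. Therefore
\begin{align*}
\res\tr(\psi_0\phi')&=\tau(h)|_q\,\tau'(q)-\tau(\zeta_{r-1})\tau'(q),\\
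\res\tr(\phi\psi_1')&=\tau(q)\,\tau'(h)|_q-\tau(\zeta_{r-1})\tau'(q).
\end{align*}
Since $\tau(p)=\tau(h)|_q+(\partial_zh)(q)\tau(q)$, the difference is $(dp\wedge dq)(\tau,\tau')$.

So the form of Lemma \ref{lem:form} equals $\sum_jdp_j\wedge dq_j$ on a nonempty open subset of the irreducible variety $\cH$. Hence it is alternating and closed everywhere.
\end{proof}

\section{The jumping locus}\label{sec:jump}

In this section we assume (I). The moduli space $M$ exists and has a universal family \'etale locally; see \cite[Theorem 4.7]{Sim}, and \cite{IS} for the unramified case. It is smooth for the usual reason. Indeed, obstructions lie in $\bH^2(\cF)=\bH^0(\cF')^\vee=\C$. They are detected by the trace, and the determinant connection is unobstructed.

By (I), every nonzero section of $E$ is cyclic. So $\tM$ parametrizes connections with a line in $H^0(E)$, and we have morphisms
\[
M\xleftarrow{\ \pi\ }\tM\xrightarrow{\ \rho\ }\cH .
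\]
Locally on $M$, the cohomology of $E$ is computed by a matrix $\beta\colon\cO^{m+1}\to\cO^m$. The ideal of $J$ is generated by its maximal minors, and
\begin{equation}\label{incidence}
\tM=\{\beta s=0\}\subset M\times\PP^m .
\end{equation}

\subsection{The Petri map}
The differential of $\beta$ at $(E,\nabla)$ gives a map $TM\to\operatorname{Hom}(H^0(E),H^1(E))$. It is the cup product with the Kodaira--Spencer class in $H^1(\End(E))$. By \eqref{omega}, its transpose is, up to sign,
\[
\mu\colon H^0(E)\otimes H^0(E^\vee\otimes K)\to T^*M,\qquad s\otimes\eta\mapsto\omega(\,\cdot\,,[s\otimes\eta]).
\]
Here $[s\otimes\eta]\in\bH^1(\cF)$ is the class of the deformation $\nabla+\epsilon\,s\otimes\eta$. The next proof adapts the standard argument for two matrices whose commutator has rank one (cf.\ \cite{Laf}).

\begin{lem}\label{lem:petri}
If $s\neq0$ and $\eta\ne0$, then $\mu(s\otimes\eta)\ne0$.
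\end{lem}

\begin{proof}
Otherwise $s\otimes\eta=\nabla\circ\phi-\phi\circ\nabla$ for a global endomorphism $\phi$ of $E$. Its eigenvalues are constant, so we may assume that $\det\phi=0$. Since $\phi\ne0$, both $\ker\phi$ and $\operatorname{im}\phi$ are proper nonzero subspaces of the generic fibre.

By (I), there is $e\in\ker\phi$ with $\phi\nabla e\ne0$. Then $\eta(e)s=-\phi\nabla e\neq0$, so $s\in\operatorname{im}\phi$. Now $\nabla\phi e'=\phi\nabla e'+\eta(e')s$ shows that $\operatorname{im}\phi$ is invariant. This contradicts (I).
\end{proof}

\subsection{The two blow-ups}

\begin{thm}\label{thm:second}
The locus $J_k$ has codimension at least $2k$. The scheme $\tM$ is smooth and irreducible, and $\pi$ and $\rho$ induce isomorphisms
\[
\Bl_JM\cong\tM\cong\Bl_\Gamma\cH\setminus\Theta' .
\]
The fibres of $\pi$ and $\rho$ through $(E,\nabla,s)$ are $\PP H^0(E)$ and $\nabla+s\otimes H^0(E^\vee\otimes K)$. The apparent divisor $M\setminus J\to\Sym^NC$, and hence $\fA$, does not extend to any point of $J$.
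\end{thm}

\begin{proof}
The description of the fibres follows from \eqref{incidence} and Proposition \ref{prop:system}.

Consider a point with $\dim H^1(E)=k\ge1$. By Lemma \ref{lem:petri}, $\PP(\ker\mu)$ misses the Segre variety $\PP^k\times\PP^{k-1}$. So $\mu$ has rank at least $2k$. The Zariski tangent space of $J_k$ at this point is the annihilator of the image of $\mu$. This proves the codimension bound. Hence $M\setminus J$ is dense, and $M$ is irreducible of dimension $2N$ by Theorem \ref{thm:first} and Proposition \ref{prop:H}.

For $s\ne0$, Lemma \ref{lem:petri} says that the map $TM\to H^1(E)$ given by $s$ is surjective. So the $m$ equations \eqref{incidence} are transverse, and $\tM$ is smooth of pure dimension $2N$. The preimage of $J_k\setminus J_{k+1}$ has dimension at most $2N-k$. Therefore $\pi^{-1}(M\setminus J)=\rho^{-1}(\cH\setminus\Theta)$ is dense in $\tM$, and $\tM$ is integral.

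Over $M\setminus J$, the kernel of $\beta$ is spanned by the vector of signed maximal minors. So $\tM$ is the closure of the graph of the map to $\PP^m$ given by these minors. This closure is $\Bl_JM$.

Locally on $\cH$, the scheme $\tM$ is defined in $\cH\times\A^N$ by \eqref{system}. Being integral, it is the closure of the graph of $\alpha^{-1}c$. By Cramer's rule, $\alpha^{-1}c=(\gamma_i/\gamma_0)_{1\le i\le N}$, where $\gamma_0=\det\alpha$ and $\gamma_0,\dots,\gamma_N$ are the signed maximal minors of $(\alpha\,|\,c)$. The blow-up $\Bl_\Gamma\cH$ is the closure of the graph of $(\gamma_0:\dots:\gamma_N)$, and $\Theta'$ is the zero locus of the first homogeneous coordinate. This gives the second isomorphism.

Finally, the Wronskian
\[
H^0(E)\to H^0(\det E\otimes\Omega^{r(r-1)/2})
\]
is homogeneous of degree $r$ and vanishes only at $0$. So it induces a finite map on $\PP H^0(E)$. If the apparent divisor extended to a point of $J$, then $\tM\to\Sym^NC$ would be constant on the fibre of $\pi$ over that point. This fibre has positive dimension, a contradiction.
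\end{proof}

\subsection{The centres}
The dual of a connection of type $P$ has type $P^\vee(y)=(-1)^rP(-y)$, which again satisfies (S) and (I). Let $\cH^\vee_\ell$ be the space $\cH_\ell$ formed with $P^\vee$ and $L=K^{-1}$.

\begin{thm}\label{thm:centre}
If $N\le1$, then $J$ is empty. If $N\ge2$, the following hold.
\begin{enumerate}
\item The locus $J$ is irreducible of codimension two. Its open part $J\setminus J_2$ is an affine bundle of rank two over a dense open subset of $\cH^\vee_{N-2}$. The fibres are the planes $\Pi=\nabla+H^0(E)\otimes\eta$, where $\eta$ spans $H^0(E^\vee\otimes K)$.
\item The points of $\rho(\pi^{-1}\Pi)$ correspond bijectively to the lines in $\Pi$.
\item At these points, $\Gamma$ is the transverse intersection of $\Theta$ with a second smooth hypersurface.
\end{enumerate}
\end{thm}

\begin{proof}
A nonzero $\eta\in H^0(E^\vee\otimes K)$ makes $E^\vee$ into a cyclic triple with $L=K^{-1}$. Its apparent divisor has degree
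\[
-\deg E+r(2g-2)+\tfrac12r(r-1)d=N-2 .
\]
So $J$ is empty if $N\le1$.

Let $N\ge2$, and apply Proposition \ref{prop:system} to these dual triples. Their sheaf $\cN$ is $E$. So their map $\alpha$ is surjective exactly where $\dim H^0(E)=2$. By Lemma \ref{lem:generic}, this is a dense open subset of $\cH^\vee_{N-2}$. Over it, the dual triples form an affine bundle with fibres $\Pi$. Since $\eta$ is unique up to scale, the total space is $J\setminus J_2$. Every component of $J$ has codimension at most two, as $\beta$ has size $m\times(m+1)$, while $J_2$ has codimension at least four. This proves (1).

A point of $\pi^{-1}\Pi$ is a point $\nabla\in\Pi$ with a direction $\C s\otimes\eta$. The fibre of $\rho$ through it is the line $\nabla+\C s\otimes\eta$ with this direction. This proves (2).

For (3), we return to the system \eqref{system} on $\cH$, where $\alpha$ now has corank one. After row and column operations, $\tM$ is a hypersurface $\theta t=\gamma$ in $\cH\times\A^1$, with $\Theta=\{\theta=0\}$ and $\Gamma=\{\theta=\gamma=0\}$. It is smooth along the fibre, so $d\gamma\ne t\,d\theta$ for all $t\in\C$. By adjunction, the top power of the pulled-back symplectic form is $\theta$ times a generator of the canonical bundle of $\tM$. It also equals $\pi^*\omega^N$. Here $\pi$ is the blow-up of a smooth centre of codimension two, so $\pi^*\omega^N$ has a simple zero along a smooth divisor. Hence $d\theta\ne0$, and $d\theta$, $d\gamma$ are independent.
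\end{proof}

\section{Examples}\label{sec:ex}

We keep the assumption (I). For $\ell=1$, the subbundle $K\otimes\Omega^{r-1}$ of $\cN_0$ maps onto $\cQ$, because $G=\Lambda(q)$. So $\alpha$ is surjective everywhere if $K\otimes\Omega^{r-1}$ is globally generated.

\subsection{One or two apparent singularities}
We have $N=1$ exactly when $g=0$ and $(r,n)=(2,4)$ or $(3,3)$. Then $K\otimes\Omega^{r-1}$ is trivial, so both $J$ and $\Theta$ are empty, and $M\cong S$. This recovers the familiar description of the spaces of initial conditions; compare \cite{IIS} and \cite{Mat} for logarithmic poles.

If $N=2$, then $\cH_0^\vee$ is a point, and $J$ is a single affine plane. This applies in rank two to $(g,n)=(0,5)$, whose logarithmic case is treated in \cite{KS}, and to $(g,n)=(1,1)$.

\subsection{An elliptic curve with a divisor of degree two}
Let $r=2$, $g=1$ and $n=2$, so that $N=3$. This is the example of \cite[Section 5]{KLSS}. In their notation, $E$ is the elementary transform of $\cO_C\oplus\Omega^{-1}$ in the directions $(\zeta_j,1)$ at points $q_j$ with abscissae $u_j$. A section $(\eta_0,\eta_1)$ of $\cN_0=K\oplus(K\otimes\Omega)$ lies in $\cN$ if and only if $\zeta_j\eta_0(q_j)+\eta_1(q_j)=0$ for all $j$. So on this chart of $\tM$, we have up to a unit
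\[
\det\alpha=\det\begin{pmatrix}1&u_1&\zeta_1\\1&u_2&\zeta_2\\1&u_3&\zeta_3\end{pmatrix}.
\]
This is the determinant which is required not to vanish in \cite{KLSS}. We see that its zero locus is the exceptional divisor of $\pi$.

The bundle $K\otimes\Omega$ has degree two, so it is globally generated. Hence $J_2$ is empty, and $J$ is a bundle of affine planes over the whole surface $\cH_1^\vee$. The six-dimensional moduli space is therefore obtained from $\cH$ by blowing up $\Gamma$, removing $\Theta'$, and contracting a $\PP^1$-bundle over $J$. This holds alike for two simple poles and for an unramified or ramified double pole.

\end{document}
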